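# Kinetic energy of a trapped Fermi gas in the many-body ground state of a dilute boson-fermion mixture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the kinetic energy of the fermions in a trapped boson-fermion mixture from the many-body Schrödinger Hamiltonian, for repulsive short-range forces in the dilute Thomas-Fermi limit. Mean-field theory predicts that this energy depends on two scaling variables only. We prove that the prediction is asymptotically exact for the energy carried by momenta below any cutoff lying well between the Fermi momentum and the inverse range of the forces. For the full kinetic energy it fails at leading order. We obtain the exact limit for every cutoff above the Fermi scale. It contains one more parameter, fixed by two-body scattering, and the new term can reverse the sign of the interaction shift.

## I. Introduction

The kinetic energy of a trapped Fermi gas is sensitive to the presence of a Bose-Einstein condensate. Vichi, Amoruso, Minguzzi, Stringari and Tosi [1] found that at zero temperature it is governed by a coupling ratio $\gamma$ and a size ratio $x$, and proposed to use it to determine the boson-fermion scattering length. Their analysis rests on mean-field equations, treated variationally and numerically.

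Mean-field theory has also been applied to demixing and collapse [2]. Perturbative corrections are known in uniform and trapped mixtures [3], as is a $p^{-4}$ tail of the fermionic momentum distribution [4]. Rigorous results on the energy exist for dilute Bose gases [5,6], Fermi gases [7] and Bose-Bose mixtures [8]. The closest ones to our problem treat a single impurity in a Gross-Pitaevskii condensate [9], and bosons weakly coupled to a much denser Fermi sea on a torus [10]. To our knowledge the regime of ref. [1] has not been derived from the many-body problem. One difficulty is that the whole energy of the fermions is there only as large as the Lee-Huang-Yang correction to the energy of the bosons.

In this paper we give such a derivation for repulsive forces, and we find that the scaling law for the kinetic energy must be extended. The reason is that part of the mean-field interaction energy is kinetic. For a one-component Bose gas this was pointed out by Cherny and Shanenko and proved by Lieb and Seiringer [11]. The results are stated in secs. III and IV, and the many-body proofs are given in the Appendices.

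## II. Dilute Fermi-Bose mixtures

We consider $N_b$ bosons at positions $X=(\mathbf r_1,\dots,\mathbf r_{N_b})$ and $N_f$ spin-polarized fermions at positions $\mathbf y_j$, in spherical harmonic traps. Let $E_F=(6N_f)^{1/3}\hbar\omega_f$, $k_F$ and $R_F$ be the Fermi energy, wave number and radius of the ideal gas. We set $\hbar=2m_f=k_F=1$, so that $E_F=1$, and define

$$L=k_FR_F=(48N_f)^{1/3},\qquad \epsilon=k_Fr_0,\qquad \alpha=\frac{m_f}{m_b},\qquad \lambda=\frac{m_b\omega_b^2}{m_f\omega_f^2},$$

where $r_0$ is the range of the forces. For any function $A$ we write $A_\epsilon(\mathbf r)=\epsilon^{-2}A(\mathbf r/\epsilon)$. The Hamiltonian is

$$H=H_b+\sum_j\Big(p_j^2+\frac{y_j^2}{L^2}\Big)+\sum_{i,j}v_\epsilon(\mathbf y_j-\mathbf r_i),\tag{1}$$

$$H_b=\sum_i\Big(-\alpha\Delta_i+\lambda\frac{r_i^2}{L^2}\Big)+\sum_{i<l}u_\epsilon(\mathbf r_i-\mathbf r_l).$$

The indices $i,l$ refer to bosons and $j$ to fermions. The potentials $u$ and $v$ are radial, bounded and non-negative, have positive integrals, and vanish for $r>1$. They need not be weak. We call $E$ and $E_b$ the ground-state energies of $H$ and $H_b$.

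The zero-energy scattering solution $f=1-w$ obeys $-(1+\alpha)\Delta f+vf=0$, with $0\le w\le1$ and $w=a/r$ for $r\ge1$. Integration by parts gives

$$G\equiv4\pi(1+\alpha)a=\int vf=\int\big[(1+\alpha)|\nabla w|^2+vf^2\big].\tag{2}$$

Thus $a_{bf}=\epsilon a$ and $g_{bf}=\epsilon G$. Likewise $g_{bb}=8\pi\alpha a_{bb}=\epsilon G_b$, with $G_b$ independent of $\epsilon$. The Thomas-Fermi density of the bosons and the associated mean field are

$$n_c=\frac{\lambda}{g_{bb}}\Big(x^2-\frac{r^2}{L^2}\Big)_+,\qquad W=g_{bf}n_c=\gamma\Big(x^2-\frac{r^2}{L^2}\Big)_+ .$$

Here $\gamma=\lambda g_{bf}/g_{bb}>0$, and $x=R_b/R_F$ is fixed by $\int n_c=N_b$. These are the variables of ref. [1]. (The explicit formula for $x$ given there equals $R_b/R_F$, although it is labelled $\sqrt{R_b/R_F}$.)

Throughout we take the limit

$$N_f\to\infty,\quad\epsilon\to0\qquad\text{at fixed }\alpha,\lambda,u,v,x,\tag{3}$$

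with no condition on the relative rates. Then $\gamma$ and $\epsilon N_b/N_f$ are constant, and $n_ca_{bb}^3=O(\epsilon^2)$.

In the double-parabola model of ref. [1], with $\mathbf q=\mathbf y/L$, the fermions feel the potential $U(q)=q^2+\gamma(x^2-q^2)_+$. Their phase-space distribution is

$$\frac6{\pi^3}\,\mathbf 1\big(p^2+U(q)\le\mu\big)\,d^3q\,d^3p,\tag{4}$$

where $\mu$ normalizes it to one. Denoting averages over (4) by a bar, we introduce three functions of $\gamma$ and $x$:

$$\mathcal E=\overline{p^2+U},\qquad \mathcal K=\overline{p^2},\qquad \mathcal I=\gamma\,\overline{(x^2-q^2)_+}.$$

## III. Scaling in the many-body ground state

Let $\Psi$ be a ground state of $H$, or any normalized state of energy $E+o(N_f)$. Let $n(\mathbf p)$ be its fermionic momentum distribution, normalized to $N_f$, and let

$$E_{kin}(\Lambda)=\int_{|\mathbf p|\le\Lambda}p^2\,n(\mathbf p)\,d^3p .$$

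Our main result is that in the limit (3), for all $\gamma>0$ and $x>0$:

**(a)** $(E-E_b)/(N_fE_F)\to\mathcal E(\gamma,x)$.

**(b)** The one-fermion distributions of $\mathbf y/L$ and of $\mathbf p$ converge weakly to the marginals of (4).

**(c)** If $\Lambda\to\infty$ and $\epsilon\Lambda\to\kappa\in[0,\infty]$, with $\Lambda=\infty$ allowed, then

$$\frac{E_{kin}(\Lambda)}{N_fE_F}\to\mathcal K(\gamma,x)+\zeta(\kappa)\,\mathcal I(\gamma,x),\qquad
\zeta(\kappa)=\frac1G\int_{|\mathbf k|\le\kappa}k^2|\hat w(\mathbf k)|^2\frac{d^3k}{(2\pi)^3},\tag{5}$$

where $\hat w$ is the Fourier transform of $w$.

Since $\zeta(0)=0$, two-variable scaling is exact in the window $k_F\ll\Lambda\ll1/r_0$. This includes the case $\gamma>1$, which the variational treatment of ref. [1] does not cover.

In this window repulsion always lowers the kinetic energy below the ideal value $E_{kin}^0=3N_fE_F/8$:

$$\mathcal K(\gamma,x)<3/8 .\tag{6}$$

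To prove this we replace $U$ by its radially increasing rearrangement $U^*$, which leaves $\mu$ and $\mathcal K$ unchanged. The function $U^*-q^2$ is non-increasing, and strictly decreasing near the origin. For $\gamma\le1$ this is clear, since $U^*=U$. For $\gamma>1$ the set $\{U<e\}$ is a shell $q_-<q<\sqrt e$, with $q_-$ non-increasing in $e$. The ball of equal volume has $q^3=e^{3/2}-q_-^3$, so that $d(q^2)/de\ge1$, strictly while $q_->0$.

Now put $t=(\mu-U^*)_+$ and $t_0=(1-q^2)_+$. These functions differ, and $\int t^{3/2}=\int t_0^{3/2}$. By the above there is a $q_*$ such that $t\le t_0$ for $q<q_*$ and $t\ge t_0$ for $q>q_*$. Strict convexity and the monotonicity of $t$ give

$$\int(t_0^{5/2}-t^{5/2})\,d^3q>\frac53\int[t-t(q_*)]\,(t_0^{3/2}-t^{3/2})\,d^3q\ge0,$$

which is eq. (6).

## IV. The role of short-range correlations

The scattering equation gives $(1+\alpha)k^2\hat w=\widehat{vf}$, and $|\widehat{vf}|\le G$ with equality at $k=0$. Hence

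$$\zeta(\kappa)\le\frac2\pi\,\frac{m_b}{m_b+m_f}\,\kappa a,$$

with asymptotic equality for small $\kappa a=\lim\Lambda a_{bf}$. This linear growth corresponds to the $p^{-4}$ tail [4]. For the full kinetic energy we have instead

$$\zeta(\infty)=\frac{m_b}{m_b+m_f}\,s,\qquad s=\frac1{4\pi a}\int|\nabla w|^2 .$$

By eq. (2), $0<s<1$. Since $\mathcal I>0$, the full kinetic energy always exceeds the mean-field prediction by an amount of order $N_fE_F$, however dilute the gas.

The number $s$ is not determined by the scattering length. Because $f$ minimizes the last integral in eq. (2), we have $\int|\nabla w|^2=\partial G/\partial\alpha$. For a square barrier of radius $b$ and height $(1+\alpha)\nu^2/b^2$ this gives

$$a=b\Big(1-\frac{\tanh\nu}\nu\Big),\qquad s=1-\frac\nu2\frac{d}{d\nu}\ln\Big(1-\frac{\tanh\nu}\nu\Big).$$

Thus $s$ takes every value in $(0,1)$, while the width can be adjusted to keep $a_{bf}$ fixed.

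Equation (5) is elementary when the Fermi cloud lies inside the condensate, that is for $\gamma<1$ and $x^2\ge1/c$ with $c=\sqrt{1-\gamma}$. Then $\mathcal K=3c/8$ and $\overline{q^2}=3/(8c)$, so that

$$\frac{E_{kin}(\Lambda)}{E^0_{kin}}\to\sqrt{1-\gamma}+\zeta(\kappa)\,\gamma\Big(\frac83x^2-\frac1{\sqrt{1-\gamma}}\Big).\tag{7}$$

The first term is the plateau found in ref. [1]. For any $\kappa>0$ the second grows without bound with $x$.

The right-hand side of eq. (7) is at least $1+\gamma[5\zeta/(3c)-1/(1+c)]$. For $\zeta\ge3/10$ the shift is therefore positive in this whole region, opposite to eq. (6). As an example, take equal masses, $\gamma=1/2$, $x^2=2$ and a nearly hard barrier. The ratio (7) is $0.71$ in the window and close to $1.69$ with no cutoff.

## V. Conclusions

We have derived the double-parabola model from the many-body Hamiltonian and replaced the two-variable law for the kinetic energy by eq. (5). The sign rule of ref. [1] applies when only momenta well below $1/r_0$ are counted. Without that restriction, an increase of the kinetic energy does not imply attraction.

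The results concern zero temperature and repulsive forces, and we have not estimated the rate of convergence. Statement (a) cannot hold for general attractive potentials. If $v$ is below a negative constant near the origin, put all the fermions and $\delta N_f$ bosons in a small ball of radius proportional to $\epsilon$, and spread the other bosons over the rest of the trap. The energy is at most $\epsilon^{-2}(CN_f^{5/3}+C\delta^2N_f^2-C'\delta N_f^2)+CN_b$ with positive constants $C,C'$, so for small $\delta$ it is far below $E_b$. A treatment of attraction needs stabilizing forces or a notion of metastability.

## Appendix A: Local densities

We use a parameter $M\ge4$, which is sent to infinity after the limit (3). Constants $C$ are independent of $M,\epsilon,L$. Constants $C_M$ may depend on $M$, and $o(\cdot)$ refers to fixed $M$. We write $A\simeq B$ if $\lim_{M\to\infty}\limsup|A-B|/N_f=0$, and $A\lesssim B$ for the one-sided version. The average over $X$ in the given state is $\mathbb E$.

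### 1. Bosons

We need two results on the Bose gas.

* The Neumann ground-state energy $E_\ell(n)$ of $n$ bosons in a cube of side $\ell$ is at least $(g_{bb}n^2/2\ell^3)(1-CY^{1/17})$. This holds if $Y=4\pi na_{bb}^3/3\ell^3$ is small enough and $\ell/a_{bb}>C'Y^{-6/17}$ [5].
* $E_b$ is at most the Gross-Pitaevskii energy times $1+O(a_{bb}\bar n^{1/3})$, where $\bar n$ is the mean density. The Gross-Pitaevskii energy is asymptotic to the Thomas-Fermi energy when $N_ba_{bb}/a_{ho}\to\infty$, with $a_{ho}$ the oscillator length [6].

Here $\bar n=O(1/\epsilon)$ and $N_ba_{bb}/a_{ho}\propto L^{5/2}$. With $\mu_b=\lambda x^2$ we therefore have

$$E_b\le\mu_bN_b-\tfrac12g_{bb}\int n_c^2+o(N_b).\tag{A1}$$

Consider any states, with or without fermions, such that $\langle H_b\rangle\le E_b+o(N_b)$. Tile space by cubes $Q$ of fixed side $\ell$, containing $N_Q$ bosons. We claim that

$$\mathbb E\sum_Q\Big|N_Q-\int_Qn_c\Big|=o(N_b).\tag{A2}$$

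Put $t=\epsilon n/\ell^3$ and $t_*=8\mu_b/G_b$. For $t$ in compact subsets of $(0,\infty)$ the Neumann bound applies, since $Y\sim\epsilon^2$ and $\ell/a_{bb}\sim\epsilon^{-1}$. For small $t$ we use $E_\ell\ge0$. For $t>t_*$ we use superadditivity, $E_\ell(n)\ge(n/2n')E_\ell(n')$ with $n'=\lfloor t_*\ell^3/\epsilon\rfloor$. Uniformly in $n$, this gives

$$\frac\epsilon{\ell^3}E_\ell(n)\ge-o(1)\,t+\begin{cases}G_bt^2/2,&t\le t_*,\\ 2\mu_bt,&t>t_*.\end{cases}$$

Let $V_Q$ be the minimum of the boson trap on $Q$, and put $\tau_Q=(\mu_b-V_Q)_+/G_b$ and $t_Q=\epsilon N_Q/\ell^3$. Neumann bracketing gives $H_b\ge\sum_Q[E_\ell(N_Q)+V_QN_Q]$. We subtract $\mu_bN_b$, complete the square and compare the resulting Riemann sum with (A1). We find $\ell^3\sum_Q\mathbb E\,\omega_Q=o(L^3)$, where

$$\omega_Q=\begin{cases}\frac12G_b(t_Q-\tau_Q)^2+(V_Q-\mu_b)_+t_Q,&t_Q\le t_*,\\ \mu_bt_Q,&t_Q>t_*.\end{cases}$$

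If $t_Q>t_*$ or $V_Q\ge2\mu_b$, then $\omega_Q\ge\mu_b|t_Q-\tau_Q|$. The remaining cubes fill a volume $O(L^3)$, and on them we use the Schwarz inequality. Hence $\ell^3\sum_Q\mathbb E|t_Q-\tau_Q|=o(L^3)$, which yields (A2).

Next let $d=\epsilon^{1/3}/M$, and let $d_i$ be the distance from boson $i$ to the nearest other boson. We call $i$ *crowded* if $d_i\le2d$. The number of crowded bosons obeys

$$\mathbb E\,N_{cr}\le(CM^{-2}+o(1))N_b.\tag{A3}$$

To see this take $\ell=1$, and call a cube overfull if it and its 26 neighbours hold more than $54\max n_c$ bosons. That number of bosons is then at most twice the sum of $|N_Q-\int_Qn_c|$ over the 27 cubes. By (A2), overfull cubes hold $o(N_b)$ bosons on average.

Now fix all coordinates except $\mathbf r_i$. In a cube $Q$ that is not overfull, the set where $i$ is crowded has volume at most $Cd^3/\epsilon=CM^{-3}$. By the Hölder and Sobolev inequalities its weight is at most $CM^{-2}\int_Q(|\Psi|^2+|\nabla_i\Psi|^2)$. Summing and using $\sum_i\|\nabla_i\Psi\|^2\le CN_b$ gives (A3).

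Following Dyson's use of nearest neighbours [12], we define

$$\theta_i=\min\{1,(d_i/d-1)_+\}.$$

Then $\sum_l|\nabla_l\theta_i|^2\le2/d^2$, and $\theta_i=1$ unless $i$ is crowded. Bosons with $\theta_i>0$ are more than $d$ apart. Let $\Omega_X$ be the union of the balls of radius $M\epsilon$ around them. These balls are disjoint for small $\epsilon$.

### 2. Slow fermions

Let $\mathcal S$ be a subspace of $L^2(\mathbb R^3)$ on which $\|\Delta\phi\|\le K^2\|\phi\|$, with $K\ge1$. For orthonormal $\phi_k\in\mathcal S$, the Sobolev embedding $H^2\subset C^{1/2}$ and Bessel's inequality give

$$\sum_k|\phi_k(\mathbf y)|^2\le CK^3,\qquad\sum_k|\phi_k(\mathbf y)-\phi_k(\mathbf y')|^2\le CK^4|\mathbf y-\mathbf y'|.\tag{A4}$$

Suppose $K\epsilon\to0$. We apply the same embedding in the disjoint balls of radius $\varrho=\min(d/2,1/K)$ around the bosons with $\theta_i>0$. Uniformly in $X$ and $\phi\in\mathcal S$, this gives

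$$\int_{\Omega_X}|\phi|^2\le C(M\epsilon/\varrho)^3\|\phi\|^2=o(1)\|\phi\|^2.\tag{A5}$$

Let $0\le\Gamma_X\le1$ be one-body density matrices supported in such a subspace, with $K$ depending at most on $M$. Assume $\operatorname{tr}\Gamma_X\le N_f$ and $\mathbb E\operatorname{tr}p^2\Gamma_X\le CN_f$. By (A4) their densities $\rho_X$ are uniformly bounded and Hölder continuous. Using (A2) and then letting $\ell\to0$, we obtain

$$\epsilon G\,\mathbb E\sum_i\rho_X(\mathbf r_i)^\beta=\mathbb E\int W\rho_X^\beta+o(N_f),\qquad\beta=1,\ 5/3.$$

For $\beta=5/3$ the integral is at most $CN_f$, by the Lieb-Thirring inequality $\int\rho_X^{5/3}\le C\operatorname{tr}p^2\Gamma_X$ [13]. Hölder's inequality and (A3) then give

$$\epsilon\,\mathbb E\sum_{i\ \rm crowded}\rho_X(\mathbf r_i)\le(CM^{-4/5}+o(1))N_f.\tag{A6}$$

Consequently, for $A$ supported in $|\mathbf r|\le M$ with $\|A\|_1\le C$, and for $m=1,2$,

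$$\mathbb E\sum_i\theta_i^m\int A_\epsilon(\mathbf y-\mathbf r_i)\rho_X(\mathbf y)\,d^3y\simeq\frac{\int A}{G}\;\mathbb E\int W\rho_X.\tag{A7}$$

### 3. Subtraction of the boson energy

Let $\Psi_0>0$ be the exact ground state of $H_b$, and put $\mathbf D_i=\nabla_i\ln\Psi_0$. The ground-state representation reads

$$\langle H_b\rangle-E_b=\alpha\sum_i\|(\nabla_i-\mathbf D_i)\Psi\|^2.\tag{A8}$$

It follows by integration by parts for compactly supported $\Psi$, and extends by density. It removes $E_b$ exactly, so that the Lee-Huang-Yang term never has to be computed.

We also truncate the scattering solution. Let $w_M=w\,\eta(r/M)$, where $0\le\eta\le1$ is smooth, equals one on $[0,1/2]$ and vanishes beyond $1$. Define

$$J=(1+\alpha)|\nabla w_M|^2+vf^2,\qquad R=vf+(1+\alpha)\Delta w_M.$$

Then $\nabla w_M\to\nabla w$ in $L^2$, $\int J=G+O(1/M)$ and $\int R=G$. The function $R$ is supported in $M/2\le r\le M$, where $|R|\le CM^{-3}$.

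## Appendix B: Variational upper bound

Let $\phi_1,\dots,\phi_{N_f}$ be the lowest real eigenfunctions of $p^2+V+W$, where $V=y^2/L^2$, and let $\rho=\sum_k\phi_k^2$. By Weyl's law, with $1/L$ as semiclassical parameter, their eigenvalues sum to $N_f(\mathcal E+o(1))$. These eigenvalues and $W$ are bounded, and

$$\|(p^2+V)\phi\|^2\ge\|\Delta\phi\|^2-6L^{-2}\|\phi\|^2 .$$

Their span is therefore a subspace $\mathcal S$ with $K\le C$.

Put

$$\xi_X(\mathbf y)=1-\sum_i\theta_i\,w_M\big((\mathbf y-\mathbf r_i)/\epsilon\big).$$

Let $S_X$ be the Slater determinant of the functions $\xi_X\phi_k$, normalized for each $X$. Our trial state is $\Psi_0S_X$. It has the required symmetries, and its boson distribution is exactly $\Psi_0^2$.

Since $\xi_X=1$ outside $\Omega_X$, eq. (A5) shows that the Gram matrix of these orbitals is $1-o(1)$ in operator norm. The expectation in $S_X$ of a non-negative one-body operator is thus at most $1+o(1)$ times the sum of its expectations in the $\xi_X\phi_k$.

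Moreover $S_X$ is real and normalized, so $\nabla_iS_X$ is orthogonal to $S_X$. It therefore involves only the components of the differentiated orbitals orthogonal to the occupied space. Orthonormalizing at the given $X$, we get $\|\nabla_iS_X\|^2\le(1+o(1))\int|\nabla_i\xi_X|^2\rho$.

Finally,

$$\int|\nabla(\xi_X\phi_k)|^2=\int\phi_k^2|\nabla\xi_X|^2-\int\xi_X^2\phi_k\Delta\phi_k ,$$

and by (A5) replacing $\xi_X^2$ by one in the last term costs $o(1)$. With (A8) we arrive at

$$E-E_b\le(1+o(1))\Big\{\sum_k\langle\phi_k,(p^2+V)\phi_k\rangle+\mathbb E\int\rho\,\Sigma_X\Big\}+o(N_f),$$

$$\Sigma_X=|\nabla_y\xi_X|^2+\alpha\sum_l|\nabla_l\xi_X|^2+\xi_X^2\sum_iv_\epsilon(\mathbf y-\mathbf r_i).$$

A boson that is not crowded contributes exactly $J_\epsilon(\mathbf y-\mathbf r_i)$ to $\Sigma_X$. A crowded one contributes at most $C\epsilon\rho(\mathbf r_i)+o(\epsilon)$ to the integral, since derivatives of $\theta_i$ give only $C_M\epsilon^3/d^2$. By (A6) and (A7), $\mathbb E\int\rho\Sigma_X\lesssim\int W\rho$. Letting $M\to\infty$ yields

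$$E-E_b\le N_f(\mathcal E+o(1)).\tag{B1}$$

## Appendix C: Lower bound

Let $\Psi$ be as in sec. III. Take $\Lambda\to\infty$ with $\epsilon\Lambda\to0$, and let $\Pi_j$ project on $|\mathbf p_j|>\Lambda$. As in ref. [7], only the high-momentum kinetic energy of the fermions is spent on scattering. By (A8),

$$\langle H\rangle-E_b=E_{kin}(\Lambda)+\Big\langle\sum_jV(\mathbf y_j)\Big\rangle+\|Z\|^2,\tag{C1}$$

where $Z$ is the vector with components

$$\sqrt\alpha\,(\nabla_i-\mathbf D_i)\Psi,\qquad\nabla_j\Pi_j\Psi,\qquad v_\epsilon(\mathbf y_j-\mathbf r_i)^{1/2}\Psi .$$

We shall construct an explicit approximation $\tilde Z$ to $Z$ and complete the square.

### 1. A priori estimates

By (B1), each term of (C1) is $O(N_f)$. Since $N_f=o(N_b)$, Appendix A applies to $\Psi$, and

$$\sum_i\big(\|\nabla_i\Psi\|^2+\|\mathbf D_i\Psi\|^2\big)\le CN_b.\tag{C2}$$

Let $\chi_{ij}$ be the indicator of $\{\theta_i>0,\ |\mathbf y_j-\mathbf r_i|\le M\epsilon\}$. The lowest Neumann eigenvalue of $-\Delta+v$ on the ball of radius $M$ is positive. Scaling this inequality and summing over the disjoint balls gives

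$$\sum_{i,j}\|\chi_{ij}\Psi\|^2\le C_M\epsilon^2N_f.\tag{C3}$$

Let $P_j$ project on $|\mathbf p_j|\le M^2$. On antisymmetric functions, the sum over particles of a non-negative one-body operator is bounded by its trace. Hence, for each $i$ and each $\Xi$ antisymmetric in the fermions,

$$\sum_j\big(\|\chi_{ij}P_j\Xi\|^2+\|\chi_{ij}\nabla_jP_j\Xi\|^2\big)\le C_M\epsilon^3\|\Xi\|^2.\tag{C4}$$

This use of the Pauli principle will control the unknown functions $\mathbf D_i$.

Put $\Phi_j=P_j\Psi$ and $I=\langle\sum_jW(\mathbf y_j)\rangle$. We apply (A7) with $\Gamma_X$ the fermionic density matrix conditioned on $X$ and projected by $P$ on both sides. Since $\sum_j\|(1-P_j)\Psi\|^2\le CN_f/M^4$, we have $\mathbb E\int W\rho_X\simeq I$.

Define

$$\mathbf b_{ij}=\frac{\theta_i}{\epsilon}(\nabla w_M)\Big(\frac{\mathbf y_j-\mathbf r_i}\epsilon\Big),\qquad\mathbf B_i=\sum_j\mathbf b_{ij}\Phi_j,\qquad\mathbf F_j=-\sum_i\mathbf b_{ij}\Phi_j,$$

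and note that $|\mathbf b_{ij}|\le C\chi_{ij}/\epsilon$. The components of $\tilde Z$ are

$$\sqrt\alpha\,\mathbf B_i,\qquad\mathbf F_j,\qquad\theta_i\,v_\epsilon(\mathbf y_j-\mathbf r_i)^{1/2}f\Big(\frac{\mathbf y_j-\mathbf r_i}\epsilon\Big)\Phi_j.$$

### 2. The norm of $\tilde Z$

The diagonal terms in $\|\tilde Z\|^2$ add up to $\sum_{ij}\langle\Phi_j,\theta_i^2J_\epsilon(\mathbf y_j-\mathbf r_i)\Phi_j\rangle\simeq I$. There are no cross terms in $\|\mathbf F_j\|^2$, because the balls are disjoint.

For $\mathbf B_i$, fix $X$ and one Cartesian component $b$ of $\mathbf b_{ij}$, and consider the one-fermion operator $T=bP$. Operators on different fermions commute, so

$$\sum_{j\ne j'}\langle T_j\Psi,T_{j'}\Psi\rangle=\sum_{j\ne j'}\langle T^*_{j'}\Psi,T_j^*\Psi\rangle\le\Big\|\sum_jT_j^*\Psi\Big\|^2.$$

A singular value decomposition gives $\sum_jT_j^*=\sum_n\sigma_nc^\dagger(e_n)c(g_n)$, where the $g_n$ are orthonormal and supported in the ball around $\mathbf r_i$. We have $\|c^\dagger(e_n)\|=1$ and $\sum_n\sigma_n^2=\operatorname{tr}T^*T\le C_M\epsilon$. By the Schwarz inequality the right-hand side above is at most $C_M\epsilon\sum_j\|\chi_{ij}\Psi\|^2$. After integration over $X$ and summation over $i$, this is $o(N_f)$ by (C3). Thus

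$$\|\tilde Z\|^2\lesssim I.\tag{C5}$$

### 3. The overlap

In $\langle\tilde Z,Z\rangle$ we may replace $\Pi_j$ by one at a cost $o(N_f)$. Indeed $\mathbf F_j$ vanishes unless $\mathbf y_j\in\Omega_X$, and (A5) applies to $\nabla_j(1-\Pi_j)\Psi$ with $K=\Lambda$. Integration by parts then gives

$$\langle\tilde Z,Z\rangle=\sum_{i,j}\langle\theta_iR_\epsilon(\mathbf y_j-\mathbf r_i)\Phi_j,\Psi\rangle+\sum_{i,j}\langle\mathcal R_{ij},\Psi\rangle+o(N_f),$$

$$\mathcal R_{ij}=\mathbf b_{ij}\cdot(\nabla_j-\alpha\nabla_i-\alpha\mathbf D_i)\Phi_j-\frac\alpha\epsilon\,\nabla_i\theta_i\cdot(\nabla w_M)\Big(\frac{\mathbf y_j-\mathbf r_i}\epsilon\Big)\Phi_j .$$

Both $\nabla_i$ and $\mathbf D_i$ commute with $P_j$. We apply (C4) to $\Psi$, $\nabla_i\Psi$ and $\mathbf D_i\Psi$, and use (C2). This gives $\sum_{ij}\|\mathcal R_{ij}\|^2\le C_M\epsilon N_b/d^2$. Since $\mathcal R_{ij}=\chi_{ij}\mathcal R_{ij}$, eq. (C3) bounds the second sum by $C_M(\epsilon/d)N_f=o(N_f)$.

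In the first sum we write $\Psi=\Phi_j+(1-P_j)\Psi$. The part with $\Phi_j$ is $\simeq I$ by (A7).

For the other part, let $\mathcal B_i$ be the ball of radius $d/2$ around $\mathbf r_i$. Split a function $\phi$ into its mean on $\mathcal B_i$ and a remainder, and bound the remainder in $L^6$ by the Poincaré-Sobolev inequality. Since $\|R_\epsilon\|_1\le C\epsilon$, $\|R_\epsilon\|_{3/2}\le C/M$ and $\epsilon/d^3=M^3$, we get

$$\int|R_\epsilon(\mathbf y-\mathbf r_i)|\,|\phi|^2\le C\int_{\mathcal B_i}\big(M^3|\phi|^2+M^{-1}|\nabla\phi|^2\big).$$

The balls $\mathcal B_i$ with $\theta_i>0$ are disjoint. For $\phi=(1-P_j)\Psi$, the sum over these $i$ and over $j$ is therefore at most $CN_f/M$. By the Schwarz inequality and (A7) with $A=|R|$, this part contributes at most $(CM^{-1/2}+o(1))N_f$. Hence

$$\langle\tilde Z,Z\rangle\simeq I.\tag{C6}$$

We insert (C5) and (C6) in $\|Z\|^2=2\operatorname{Re}\langle\tilde Z,Z\rangle-\|\tilde Z\|^2+\|Z-\tilde Z\|^2$. With (C1) and (B1), we conclude that

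$$E_{kin}(\Lambda)+\Big\langle\sum_jU(y_j/L)\Big\rangle+\|Z-\tilde Z\|^2\lesssim\langle H\rangle-E_b\le N_f(\mathcal E+o(1)).\tag{C7}$$

## Appendix D: Momentum distribution

### 1. Momenta of order $k_F$

We use the standard coherent-state argument [14]. Let $m(\mathbf q,\mathbf p)$ be the occupation of a Gaussian wave packet of width $L^{1/2}$, centred at $L\mathbf q$ with momentum $\mathbf p$. Then $0\le m\le1$, and $(6/\pi^3)\,m\,d^3q\,d^3p$ is a probability measure. Its marginals are the distributions of $\mathbf y/L$ and $\mathbf p$, smoothed over widths $O(L^{-1/2})$.

The second moments are bounded, so these measures are tight. Any weak limit again has the form $(6/\pi^3)m_\infty$ with $0\le m_\infty\le1$. Along a convergent subsequence, the first two terms of (C7), divided by $N_f$, have lower limits at least equal to the averages of $p^2$ and of $U$ in the limit measure.

By the bathtub principle [14], the sum of these two averages is at least $\mathcal E$, with equality only for the distribution (4). Comparison with (C7) forces equality throughout. This proves (a) and (b), and also

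$$E_{kin}(\Lambda)/N_f\to\mathcal K,\qquad I/N_f\to\mathcal I,\qquad\|Z-\tilde Z\|^2\simeq0.\tag{D1}$$

In particular (c) holds for $\kappa=0$.

### 2. Momenta of order $1/r_0$

Take $\Lambda=\epsilon^{-1/2}$ in Appendix C. Consider the measure $N_f^{-1}p^2n(\mathbf p)\mathbf 1(p>\epsilon^{-1/2})\,d^3p$, expressed in the variable $\mathbf k=\epsilon\mathbf p$. By (D1), $N_f$ times its Fourier transform at a fixed $\mathbf z$ is

$$\sum_j\langle\nabla_j\Pi_j\Psi,e^{i\epsilon\mathbf z\cdot\mathbf p_j}\nabla_j\Pi_j\Psi\rangle\simeq\sum_j\langle\mathbf F_j,e^{i\epsilon\mathbf z\cdot\mathbf p_j}\mathbf F_j\rangle.$$

The translation by $\epsilon\mathbf z$ does not connect different balls, because $\epsilon/d\to0$. By (A4), $\Gamma_X(\mathbf y+\epsilon\mathbf z,\mathbf y)=\rho_X(\mathbf y)+o(1)$ uniformly. We can therefore apply (A7) with $A(\mathbf r)=\nabla w_M(\mathbf r)\cdot\nabla w_M(\mathbf r+\mathbf z)$ and let $M\to\infty$. The Fourier transform converges to

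$$\frac{\mathcal I}G\int\nabla w(\mathbf r)\cdot\nabla w(\mathbf r+\mathbf z)\,d^3r=\frac{\mathcal I}G\int e^{i\mathbf k\cdot\mathbf z}k^2|\hat w(\mathbf k)|^2\frac{d^3k}{(2\pi)^3}.$$

By Lévy's continuity theorem the measures converge weakly, together with their total masses, and the limit is absolutely continuous. For any cutoff with $\epsilon\Lambda\to\kappa\in(0,\infty]$, the mass in $|\mathbf k|\le\epsilon\Lambda$ thus tends to $\zeta(\kappa)\mathcal I$. Adding $E_{kin}(\epsilon^{-1/2})/N_f\to\mathcal K$ completes the proof of eq. (5).
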